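# Hypergeometric divided powers and the equivariant cohomology of affine Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every connected complex reductive group $G$, we give an explicit basis and a presentation of the cohomology of the affine Grassmannian, equivariant for a maximal torus and for loop rotation. Only the torsion primes of $G$ are inverted, so for $GL_n$, $SL_n$ and $Sp_{2r}$ the results hold over $\mathbb Z$. The generators are Taylor coefficients of ratios of hypergeometric series. In types A, B and C we also give closed-form relations among the Chern classes pulled back from the Sato Grassmannian. This extends and corrects Anderson's presentation, which concerns $GL_n$ without loop rotation.

## 1. Introduction

### 1.1 Notation

Let $G$ be a connected complex reductive group, with maximal torus $T$, character lattice $X$, roots $\Phi$, simple coroots $\alpha_1^\vee,\dots,\alpha_r^\vee$ and Weyl group $W$. Let $d_1,\dots,d_r\ge2$ be the degrees of the basic invariants of $W$ on the span of the roots.

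The components $\mathrm{Gr}^\omega$ of $\mathrm{Gr}=G(\mathbb C((\varpi)))/G(\mathbb C[[\varpi]])$ are indexed by the cosets $\omega$ of the coroot lattice in the cocharacter lattice. The torus $\widehat T=T\times\mathbb C^*$ acts, with the second factor scaling $\varpi$ by the character $\hbar$. Fix $\omega$ and put
$$S=\operatorname{Sym}_{\mathbb Z}X,\qquad R=S[\hbar],\qquad \mathcal H=H^*_{\widehat T}(\mathrm{Gr}^\omega;\mathbb Z).$$
Then $\mathcal H/\hbar=H_T^*(\mathrm{Gr}^\omega;\mathbb Z)$. A subscript $k$ denotes extension of scalars to a ring $k\subset\mathbb Q$. Degrees are half the cohomological degrees.

The *torsion primes* of $G$ are the primes dividing $|\pi_1(G_{\rm der})|$, together with the following primes for its simple factors:

- $2$ for $B_r$ ($r\ge3$), $D_r$ ($r\geq4$) and $G_2$;
- $2,3$ for $F_4$, $E_6$ and $E_7$;
- $2,3,5$ for $E_8$.

These are the primes that must already be inverted in Borel's presentation of $H^*(G/B)$.

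### 1.2 Previous results

**General groups.** Bezrukavnikov and Finkelberg [BF] computed $\mathcal H\otimes\mathbb C$ as a deformation to the normal cone. Löwit [Lö] recently proved a K-theoretic analogue, also with complex coefficients. Without loop rotation, Yun and Zhu [YZ] identified the equivariant homology, after inverting an explicit integer, with the functions on a centralizer in the dual group scheme. There are also descriptions by Schubert bases and by congruences among fixed-point values [KK, HHH].

**Classical groups.** Bott [B2] computed the non-equivariant rings in the unitary and orthogonal cases, and Lam, Schilling and Shimozono [LSS] gave a symmetric-function model in type C. Symmetric-function models of equivariant homology with its Pontryagin product are now known in all classical types; see [BIS] and its references. In type A, Lam and Shimozono [LS] presented the rational equivariant cohomology. Larson [La] described the integral $GL_n$-equivariant ring as a subring of a rational polynomial ring.

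**Anderson's presentation.** Let $G=GL_n$, with weights $y_1,\dots,y_n$. Let $\Lambda=\mathbb Z[c_1,c_2,\dots]$, and define $p_j\in\Lambda$ by $\sum p_jt^{j-1}=\frac{d}{dt}\log(1+\sum c_jt^j)$. The main theorem of [A] states that the $T$-equivariant cohomology of the component of index $\delta$ is the quotient of $S\otimes\Lambda$ by
$$\delta\, e_j(y)+\sum_{i=1}^jp_i\,e_{j-i}(y),\qquad j\ge n.\tag{1}$$

These relations hold, and they suffice over $\mathbb Q$, but they do not suffice over $\mathbb Z$. The element $(p_n^2-p_{2n})/2$ lies in $\Lambda$, and its coefficient of $c_{2n}$ is $-n$. In every element of the ideal $(p_j)_{j\ge n}$, that coefficient is divisible by $2n$. So $\Lambda/(p_j)_{j\ge n}$ has $2$-torsion, while $H^*(\mathrm{Gr})$ has none.

The error is in [A, Lemma 3.1]. Anderson's additive basis of the kernel by double monomial functions [A, Proposition 5.2] remains valid. I refer throughout to the arXiv version dated 30 May 2023 and have not compared it with the journal version.

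### 1.3 Results for all groups

The component $\mathrm{Gr}^\omega$ carries a tautological $(G\times\mathbb C^*)$-equivariant principal $G$-bundle. So each $f\in S_{\mathbb Q}^W$ has a characteristic class $f(x)\in\mathcal H_{\mathbb Q}$, which must be distinguished from the scalar $f$. Extend $f\mapsto f(x)$ linearly over $\mathbb Q[\hbar^{\pm1}]$ to
$$A=S_{\mathbb Q}^W[\hbar^{\pm1}].$$

Put $(z)_j=z(z+\hbar)\cdots(z+(j-1)\hbar)$, and consider the formal hypergeometric series
$$E(z_1,\dots,z_d;t)=\sum_{j\ge0}\frac{(z_1)_j\cdots(z_d)_j}{j!\,\hbar^j}\,t^j .$$

An *orbit sum* of degree $d$ is a finitely supported, $W$-invariant, integer-valued function $\nu$ on the set of $d$-element multisets $M$ of elements of $X$. It represents the invariant $\sum_M\nu(M)\prod_{\mu\in M}\mu$.

A *system* is a list of orbit sums $\nu_1,\dots,\nu_r$ of degrees $d_1,\dots,d_r$. Let $f_1,\dots,f_r$ be the invariants they represent. Their Jacobian is anti-invariant of degree $|\Phi^+|$, so
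$$\det\big(\partial_{\alpha_j^\vee}f_i\big)=N\prod_{\alpha>0}\alpha\tag{2}$$
for a constant $N$. We show in §2 that $N$ is an integer. Define
$$E_i(t)=\prod_M E(M;t)^{\nu_i(M)}\in A[[t]],\qquad \Gamma_i(t)=\frac{E_i(x;t)}{E_i(t)}=\sum_{m\ge0}\gamma_{i,m}t^m,$$
where $E_i(x;t)$ is obtained by applying $f\mapsto f(x)$ to each coefficient.

The element $\gamma_{i,m}\in\mathcal H_{\mathbb Q}[\hbar^{-1}]$ has degree $m(d_i-1)$, and $\gamma_{i,0}=1$. The elements
$$u_i=\gamma_{i,1}=(f_i(x)-f_i)/\hbar$$
are the generators used in [BF]. For $\mathbf m\in\mathbb N^r$, write $\gamma_{\mathbf m}=\prod_i\gamma_{i,m_i}$.

**Theorem A.**

1. For every system, all $\gamma_{i,m}$ lie in $\mathcal H$.
2. For a prime $p$, the $\gamma_{\mathbf m}$ form an $R_{\mathbb Z_{(p)}}$-basis of $\mathcal H_{\mathbb Z_{(p)}}$ if and only if $p\nmid N$. In particular, if $N\neq0$, they form a basis after inverting $N$.
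3. Every $G$ has a system for which $N\ne0$ and every prime factor of $N$ is a torsion prime. If $G$ is simple and simply connected, every torsion prime divides $N$ for every system.

For example, take $G=SL_2$, and let $\nu$ be the indicator function of the multiset $\{y,-y\}$ of standard weights. Then $N=\pm1$, and
$$\gamma_2=\frac{u(u+\hbar)}2,\qquad \gamma_3=\frac{u\big((u+\hbar)(u+4\hbar)-4y^2\big)}6 .$$

To state the relations, assume $N\ne0$. Then $S_{\mathbb Q}^W=\operatorname{Sym}(X^W_{\mathbb Q})[f_1,\dots,f_r]$, because these invariants are algebraically independent and have the right degrees.

Let $E_{\mathbf n}=\prod_i[t^{n_i}]E_i(t)$. The element $\hbar^{|\mathbf n|}E_{\mathbf n}$ is a homogeneous polynomial congruent to $\prod_i f_i^{n_i}/n_i!$ modulo $\hbar$. Hence each $P\in A$ has a unique finite expansion
$$P=\sum a_{\mathbf n}E_{\mathbf n},\qquad a_{\mathbf n}\in\operatorname{Sym}(X_{\mathbb Q}^W)[\hbar^{\pm1}],$$
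found by successively removing leading terms. Let $\tau_\omega$ be the substitution $\chi\mapsto\chi+\langle\chi,\omega\rangle\hbar$ for $\chi\in X^W$. It is the identity if $G$ is semisimple or $\omega=0$. Put
$$D_{\mathbf m}P=\sum_{\mathbf n\ge\mathbf m}\tau_\omega(a_{\mathbf n})\,E_{\mathbf n-\mathbf m}.$$

Finally, define
$$L_i(t)=\sum_{n\ge1}\frac{t^n}{n^2}\sum_M\nu_i(M)\,[w^{n-1}]\prod_{\mu\in M}(\mu+w)^n,\qquad \ell_j(\mathbf t)=\sum_{i=1}^r\frac{\partial L_i(t_i)}{\partial f_j}.$$
Since $L_i(t)=f_it+\cdots$, we have $\ell_j=t_j+\text{higher terms}$.

**Theorem B.** Let $k\subset\mathbb Q$ be a ring in which $N$ is invertible.

1. The $R_k$-algebra $\mathcal H_k$ has generators $\gamma_{i,m}$ ($1\le i\le r$, $m\ge1$). Its defining relations are the coefficients of $s^at^b$ ($a,b\ge1$) in
$$\Gamma_i(s)\Gamma_i(t)=\sum_{\mathbf m}\frac{D_{\mathbf m}\big(E_i(s)E_i(t)\big)}{E_i(s)E_i(t)}\;\gamma_{\mathbf m},\qquad 1\le i\le r.\tag{3}$$
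Each relation is a finite sum with coefficients in $S_k^W[\hbar]$.
2. The $r$-dimensional formal group law $F(\mathbf s,\mathbf t)=\ell^{-1}(\ell(\mathbf s)+\ell(\mathbf t))$ has coefficients in $S_k^W$. Put $\Gamma(\mathbf t)=\prod_i\Gamma_i(t_i)$. The $S_k$-algebra $H_T^*(\mathrm{Gr}^0;k)$ is presented by the generators $\gamma_{i,m}$ and the identity
$$\Gamma(\mathbf s)\Gamma(\mathbf t)=\Gamma(F(\mathbf s,\mathbf t)).$$

### 1.4 Closed forms in types A, B and C

Let $G=GL_n$ with $n\ge2$. Let $\mathcal L$ be the tautological lattice and $\mathcal L_0=\mathbb C[[\varpi]]^n$. On the component of index $\delta$, the virtual bundle $\mathcal L_0-\mathcal L$ has rank $-\delta$. As in [A], define
$$\phi:R\otimes\Lambda\to\mathcal H,\qquad c_j\mapsto c_j^{\widehat T}(\mathcal L_0-\mathcal L).$$
Put $Y(z)=\prod_{i=1}^n(z+y_i)$ and $C(z)=z^{-\delta}(1+\sum_{j\geq1}c_jz^{-j})$. For $m\ge1$, define
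$$\Theta_m(z)=\frac{Y(z)Y(z+\hbar)\cdots Y(z+(m-1)\hbar)}{m!\,\hbar^m}\sum_{a=0}^m(-1)^{m-a}\binom ma\frac{C(z+a\hbar)}{C(z)}.$$
We show in §6 that this Laurent series in $z^{-1}$ has coefficients in $R\otimes\Lambda$.

**Theorem C.**

1. The map $\phi$ is onto. Its kernel is generated by the coefficients of the negative powers of $z$ in the series $\Theta_m(z)$, $m\ge1$.
2. For $j\geq n$, let $g_j=\gcd\{a: a\mid j,\ a\ge n\}$. A set of homogeneous elements of $\ker\phi$ generates this ideal if and only if, for each $j\ge n$, the coefficients of $c_j$ in its members of degree $j$ have greatest common divisor $g_j$. Thus one suitably chosen relation in each degree $j\ge n$ suffices, and no degree can be omitted. The same holds with $\hbar=0$.
3. Let $(G,n,k)$ be $(Sp_{2r},2r,\mathbb Z)$ or $(\mathrm{Spin}_{2r+1},2r+1,\mathbb Z[\frac12])$. Define $\phi$, $Y$ and $C$ using the standard $n$-dimensional representation, with $\delta=0$. Then $\phi_k$ is onto. Its kernel is generated by the relations in part 1 and the coefficients of $C(z)C(\hbar-z)-1$.

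At $\hbar=0$, part 1 says that $Y^mC^{(m)}/(m!\,C)$ is a polynomial in $z$ for every $m$. The case $m=1$ gives exactly Anderson's relations (1). His relation of degree $j$ contains $c_j$ with coefficient $j$. By part 2, the degrees where this is inadequate are exactly those having a proper divisor $\ge n$.

**Corollary D.** Suppose that the torsion primes are invertible in $k$. Replacing $R_k$ by $S_k^W[\hbar]$ in Theorem B(1), C(1) or C(3) gives a presentation of $H^*_{G\times\mathbb C^*}(\mathrm{Gr}^\omega;k)$. The corresponding component of the affine flag variety satisfies
$$H^*_{\widehat T}(\mathrm{Fl}^\omega;k)=\mathcal H_k\otimes_{S_k^W}S_k,$$
where $S_k^W\to\mathcal H_k$ is $f\mapsto f(x)$.

To my knowledge, Theorems A and B are new even at $\hbar=0$, although there the existence of a governing formal group is to be expected from [YZ]. Theorem C adds loop rotation, minimal relations, and types B and C to [A]. I do not obtain a presentation at the torsion primes. Theorem A(3) shows that this construction cannot reach them for simple simply connected groups.

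## 2. Restriction to fixed points

We use three standard facts.

**(F1)** The Iwahori orbits pave $\mathrm{Gr}^\omega$. Each is $\widehat T$-equivariantly a vector space, with origin $\varpi^\lambda$ for some $\lambda\in\omega$ and with weights of the form $\alpha+m\hbar$ ($\alpha\in\Phi$, $m\in\mathbb Z$). The generating function of their dimensions is $\prod_i(1-q^{d_i-1})^{-1}$. See [Ku, B1].

**(F2)** Write $h|_\lambda$ for the restriction of $h$ to $\varpi^\lambda$. Then $f(x)|_\lambda$ is obtained from $f$ by the substitution $\mu\mapsto\mu+\langle\mu,\lambda\rangle\hbar$. Indeed, $(a,s)\in\widehat T$ acts on the fibre of the principal bundle over $\varpi^\lambda$ through $a\lambda(s)$.

**(F3)** Suppose that the torsion primes are invertible in $k$. Then $H^*(BG;k)=S_k^W$ is a graded polynomial ring, $S_k$ is free of rank $|W|$ over it, and $S_k\to H^*(G/B;k)$ is onto [Bo, D].

The next lemma is the usual argument underlying descriptions by fixed-point values, as in [HHH].

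**Lemma 2.1.** The $R$-module $\mathcal H$ is free, with a homogeneous basis indexed by the cells. This basis restricts to a basis for every subtorus of $\widehat T$. If a homogeneous prime ideal $\mathfrak p\subset R$ contains no $\alpha+m\hbar$, then
$$\mathcal H/\mathfrak p\mathcal H\to\prod_{\lambda\in\omega}R/\mathfrak p$$
is injective.

*Proof.* Order the cells by dimension, and let $Z_j$ be the union of the first $j$. By evenness there are split exact sequences
$$0\to H^*_{\widehat T}(Z_j,Z_{j-1})\to H^*_{\widehat T}(Z_j)\to H^*_{\widehat T}(Z_{j-1})\to0.$$
The first term is free on the Thom class of the $j$th cell. That class vanishes at the earlier fixed points. At the new fixed point it restricts to the product of the weights, which is nonzero in the domain $R/\mathfrak p$.

All the assertions follow for $Z_j$ by induction. In any bounded range of degrees, $\mathcal H=H^*_{\widehat T}(Z_j)$ for large $j$. ∎

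By the graded Nakayama lemma, homogeneous classes form a basis of $\mathcal H_k$ if and only if their images form a basis of $H^*(\mathrm{Gr}^\omega;k)$.

If $G$ has connected centre, then $X/\mathbb Z\Phi$ is torsion-free. Every root belongs to a basis of $\mathbb Z\Phi$, so no root lies in $pX$. In this case Lemma 2.1 applies to $(p)$, $(\hbar)$ and $(p,\hbar)$ for every prime $p$.

**Lemma 2.2.** Suppose $G$ has connected centre. If $h\in\mathcal H_{\mathbb Q}[\hbar^{-1}]$ and $h|_\lambda\in R$ for all $\lambda\in\omega$, then $h\in\mathcal H$.

*Proof.* Write $h=h'/(\pi_1\cdots\pi_s)$, where $h'\in\mathcal H$ and each $\pi_i$ is a prime number or $\hbar$. All restrictions of $h'$ are divisible by $\pi_1$, so $h'\in\pi_1\mathcal H$ by Lemma 2.1. Cancel $\pi_1$ and repeat. ∎

**Lemma 2.3.** Let $G\subset\widetilde G$ be connected reductive groups with the same derived group. Every system for $G$ is the restriction of a system for $\widetilde G$ with the same $N$.

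*Proof.* The restriction of characters $\widetilde X\to X$ is onto and identifies the root lattices. Choose representatives $\mu_0$ of $X/\mathbb Z\Phi$ and lifts $\widetilde\mu_0$. Define $\sigma(\mu_0+\beta)=\widetilde\mu_0+\beta$ for $\beta\in\mathbb Z\Phi$.

Since $s_\alpha\mu=\mu-\langle\mu,\alpha^\vee\rangle\alpha$, this section $\sigma:X\to\widetilde X$ is a $W$-equivariant map of sets. Apply it to all multisets in the system. Equation (2) for $\widetilde G$ restricts to (2) for $G$, so $N$ is unchanged. ∎

Apply the lemma to $\widetilde G=(G\times T)/Z(G)$, which has connected centre. For this group $\prod_{\alpha>0}\alpha$ is a primitive polynomial. Gauss's lemma therefore gives $N\in\mathbb Z$.

Moreover, $\mathrm{Gr}^\omega$ is also a component of the affine Grassmannian of $\widetilde G$. By (F2), the classes $\gamma_{i,m}$ for $\widetilde G$ restrict to those for $G$. So in proving Theorem A(1) and A(2), we may assume that $G$ has connected centre.

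## 3. The basis

The integrality below belongs to the theory of continued fractions for ratios of contiguous hypergeometric series. It goes back to Euler for $d=2$; see Pétréolle, Sokal and Zhu [PSZ] for general $d$. We give a direct proof.

**Lemma 3.1.** For $v\in\mathbb Z^d$, the series
$$\rho_v(z)=E(z+\hbar v;t)/E(z;t)$$
lies in $1+t\,\mathbb Z[z_1,\dots,z_d,\hbar][[t]]$. Its value at $\hbar=0$ is $\exp\big(\sum_av_a\,\partial L/\partial z_a\big)$, where
$$L=\sum_{n\ge1}\frac{t^n}{n^2}[w^{n-1}]\prod_{b=1}^d(z_b+w)^n.$$

*Proof.* Let $\epsilon_a$ be the unit vectors and $\mathbf 1$ their sum. For a single variable $z$ and $j\geq1$,
$$(z+\hbar)_j-(z)_j=j\hbar\,(z+\hbar)_{j-1},\qquad (z)_j=z\,(z+\hbar)_{j-1}.$$
Applying these identities termwise gives
$$\rho_{\epsilon_a}=1+t\Big(\prod_{b\ne a}z_b\Big)\rho_{\mathbf 1}.\tag{4}$$
By definition, we also have
$$\rho_{v+v'}(z)=\rho_v(z+\hbar v')\,\rho_{v'}(z).\tag{5}$$

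By (5), the vectors $v$ for which $\rho_v$ has coefficients in $\mathbb Z[z,\hbar]$ modulo $t^n$ form a subgroup of $\mathbb Z^d$. For $n=1$ this is the whole group. If it is the whole group for $n$, then (4) shows that the subgroup for $n+1$ contains every $\epsilon_a$. This proves integrality.

Now set $\hbar=0$. Then (5) gives $\rho_v=\prod_a\rho_{\epsilon_a}^{v_a}$. Put $s=tz_1\cdots z_d\,\rho_{\mathbf 1}$. By (4), $\rho_{\epsilon_a}=1+s/z_a$, and hence $s=t\prod_b(z_b+s)$. Lagrange inversion gives
$$[t^n]\log(1+s/z_a)=\frac1n[w^{n-1}]\frac{\prod_b(z_b+w)^n}{z_a+w}=[t^n]\frac{\partial L}{\partial z_a}.\qquad∎$$

**Proof of Theorem A(1).** Assume that $G$ has connected centre. For $M=\{\mu_1,\dots,\mu_d\}$, put $\langle M,\lambda\rangle=(\langle\mu_a,\lambda\rangle)_a\in\mathbb Z^d$. By (F2),
$$\Gamma_i(t)|_\lambda=\prod_M\rho_{\langle M,\lambda\rangle}(M)^{\nu_i(M)}.$$
This lies in $1+tR[[t]]$ by Lemma 3.1. Now apply Lemma 2.2. ∎

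For any cocharacter $\lambda$, put
$$U_\lambda(\mathbf t)=\exp\Big(\sum_i\partial_\lambda L_i(t_i)\Big).$$
The same product formula and Lemma 3.1 show that $U_\lambda\in S[[t_1,\dots,t_r]]$, and that
$$\Gamma(\mathbf t)|_\lambda\equiv U_\lambda(\mathbf t)\pmod\hbar\qquad(\lambda\in\omega).\tag{6}$$
We have $U_{\lambda+\lambda'}=U_\lambda U_{\lambda'}$ and $U_\lambda=1+\sum_i(\partial_\lambda f_i)t_i+\cdots$.

**Proof of Theorem A(2).** Again assume that $G$ has connected centre. Let $\mathbb K$ be the fraction field of $S/p$.

Suppose $p\nmid N$. Then the determinant (2) is nonzero in $\mathbb K$. Hence the series $U_{\alpha_j^\vee}-1$, for $1\le j\le r$, are formal coordinates on $\mathbb K[[\mathbf t]]$.

Fix $\lambda_0\in\omega$. The series
$$U_{\lambda_0}\prod_jU_{\alpha_j^\vee}^{\,a_j},\qquad a_j\in\mathbb N,$$
therefore span $\mathbb K[[\mathbf t]]/(\mathbf t)^n$ for every $n$. Each of them equals $U_\lambda$ for some $\lambda\in\omega$.

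Consider a finite relation $\sum b_{\mathbf m}\gamma_{\mathbf m}=0$ in $\mathcal H/(p,\hbar)$, with $b_{\mathbf m}\in S/p$. The linear functional $\sum b_{\mathbf m}[\mathbf t^{\mathbf m}]$ on $\mathbb K[[\mathbf t]]$ factors through some $\mathbb K[[\mathbf t]]/(\mathbf t)^n$. By (6), it kills $U_\lambda$ for all $\lambda\in\omega$. It is therefore zero, so all $b_{\mathbf m}$ vanish.

Thus the $\gamma_{\mathbf m}$ are linearly independent over $S/p$. Their degrees have generating function $\prod_i(1-q^{d_i-1})^{-1}$. By (F1), their span has the same finite dimension as $\mathcal H/(p,\hbar)$ in each degree, so they form a basis of this module.

Their images then form a basis of $H^*(\mathrm{Gr}^\omega;\mathbb F_p)$, and hence of $H^*(\mathrm{Gr}^\omega;\mathbb Z_{(p)})$. So they form a basis of $\mathcal H_{\mathbb Z_{(p)}}$.

Conversely, suppose $p\mid N$. There are $b_i\in S/p$, not all zero, with $\sum_ib_i\partial_{\alpha_j^\vee}f_i=0$ for all $j$. Modulo $(p,\hbar)$, the class $\sum b_iu_i$ has the same value at every $\lambda\in\omega$. By Lemma 2.1 it is a scalar. Hence $1,u_1,\dots,u_r$ are dependent modulo $(p,\hbar)$, and cannot be part of a basis. ∎

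## 4. Choosing the system: proof of Theorem A(3)

For existence, it suffices to treat simple simply connected groups. For a product, take the union of the systems. To pass from the simply connected cover to $G_{\rm der}$, multiply every weight by $b=|\pi_1(G_{\rm der})|$, which multiplies $N$ by a power of $b$. To pass from $G_{\rm der}$ to $G$, use Lemma 2.3.

### Classical groups and $G_2$

For a finite $W$-stable set $\Omega\subset X$, the indicator function of its $d$-element subsets is an orbit sum representing $e_d(\Omega)$. Take for $\Omega$ the weights of the standard representation, or the six short roots in type $G_2$. In type $D_r$, also use the $W$-orbit of $\{y_1,\dots,y_r\}$.

The Jacobian of the elementary symmetric polynomials is the Vandermonde determinant. With the chain rule, this gives the following values.

| Type | $f_1,\dots,f_r$ | $\pm N$ |
|---|---|---|
| $A_r$ (also $GL_{r+1}$) | $e_2(\Omega),\dots,e_{r+1}(\Omega)$ | $1$ |
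| $C_r$ | $e_2(\Omega),e_4(\Omega),\dots,e_{2r}(\Omega)$ | $1$ |
| $B_r$ | $e_2(\Omega),e_4(\Omega),\dots,e_{2r}(\Omega)$ | $2^{r+1}$ |
| $D_r$ | $e_2(\Omega),\dots,e_{2r-2}(\Omega),\ 2^{r-1}y_1\cdots y_r$ | $2^{2r-1}$ |
| $G_2$ | $e_2(\Omega),e_6(\Omega)$ | $4$ |

In types B, C and D we have used $e_{2i}(\Omega)=(-1)^ie_i(y_1^2,\dots,y_r^2)$. The coroot lattice is $\mathbb Z^r$ in type C, and has index $2$ in $\mathbb Z^r$ in types B and D. In type $G_2$, the two invariants are $2e_2(y)$ and $-e_3(y)^2$ on the maximal torus of $SL_3\subset G_2$. We regard $B_2$ as $C_2$ and $D_3$ as $A_3$.

### Types $F_4,E_6,E_7,E_8$

Let $k$ be obtained from $\mathbb Z$ by inverting the torsion primes. By (F3), $S_k^W=k[f_1,\dots,f_r]$ with $f_i$ homogeneous. Fix a non-torsion prime $p$.

*The Jacobian is nonzero modulo $p$.* By (F3), the fraction field of $S/p$ has degree $|W|$ over $\mathbb F_p(f_1,\dots,f_r)$. Since $p$ is odd, $W$ acts faithfully on $X/p$ by Minkowski's lemma. The extension is therefore Galois, hence separable. So the $df_i$ are linearly independent modulo $p$.

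*Every homogeneous invariant is represented by a $\mathbb Z_{(p)}$-combination of orbit sums.* We first find a $\mathbb Z_{(p)}$-basis of $X\otimes\mathbb Z_{(p)}$ that lies in $X$ and is permuted by a Sylow $p$-subgroup $P$ of $W$.

This is trivial if $p\nmid|W|$. The remaining cases are
$$(E_6,5),\quad(E_7,5),\quad(E_7,7),\quad(E_8,7),$$
and in each of them $|P|=p$. Use the subsystems
$$A_5+A_1\subset E_6,\qquad A_7\subset E_7,\qquad A_8\subset E_8.$$
Their root lattices have indices $6$, $4$ and $3$ in $X$, all prime to $p$. The root lattice of $A_l$ has the basis $\epsilon_i-\epsilon_{l+1}$, $1\le i\le l$. Since $p\le l$ in each case, this basis is permuted by a $p$-cycle in $W(A_l)$. In type $E_6$, add the root of $A_1$, which the cycle fixes.

Now expand an invariant $f$ in monomials in this basis. Its coefficients form a $P$-invariant function $a$ on multisets. The function
$$[W:P]^{-1}\sum_{w\in W/P}wa$$
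is $W$-invariant, takes values in $\mathbb Z_{(p)}$, and represents $f$.

This holds for every non-torsion prime, so each $f_i$ is represented by a $k$-combination of orbit sums. After multiplying the $f_i$ by units of $k$, we obtain a system. Its Jacobian is nonzero modulo every non-torsion prime, so $N$ has the required form.

### Sharpness

Let $G$ be simple and simply connected. We may assume it is not of type A or C, so its roots are primitive in $X$. Let $Q\in S^W$ be the quadratic invariant taking the value $1$ on short coroots.

The Dynkin index of a virtual representation $V$ is defined by $\operatorname{ch}_2V=\operatorname{ind}(V)\,Q$. By [LaS, §2], the greatest common divisor of all Dynkin indices is
$$2,\ 2,\ 2,\ 6,\ 6,\ 12,\ 60\quad\text{in types}\quad B,\ D,\ G_2,\ F_4,\ E_6,\ E_7,\ E_8.$$
In each case it is divisible by all the torsion primes.

Let $\nu_1$ be the quadratic member of a system. Then
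$$V=\sum_M\nu_1(M)\prod_{\mu\in M}(e^\mu-1)$$
is a virtual character of $G$, and $f_1=\operatorname{ch}_2V=\operatorname{ind}(V)\,Q$. By Gauss's lemma, the Jacobian of $Q,f_2,\dots,f_r$ is an integer multiple of $\prod_{\alpha>0}\alpha$. Hence $\operatorname{ind}(V)$ divides $N$. ∎

## 5. The relations: proof of Theorem B

**The relations hold and are integral.** The definition of $\Gamma_i$ gives
$$E_{\mathbf n}(x)=\sum_{\mathbf m\le\mathbf n}E_{\mathbf n-\mathbf m}\,\gamma_{\mathbf m}.$$
For $\chi\in X^W$, (F2) and Lemma 2.1 give $\chi(x)=\tau_\omega\chi$. Therefore every $P\in A$ satisfies the finite Taylor formula
$$P(x)=\sum_{\mathbf m}(D_{\mathbf m}P)\,\gamma_{\mathbf m}.$$

Apply this to the coefficients of $E_i(s)E_i(t)$, and divide by $E_i(s)E_i(t)$. The result is (3). Its coefficient of $s^at^b$ expresses $\gamma_{i,a}\gamma_{i,b}$ as a finite $A$-linear combination of the $\gamma_{\mathbf m}$. By Theorem A such an expression is unique and has coefficients in $R_k$. So the coefficients lie in $A\cap R_k=S_k^W[\hbar]$.

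**Their form modulo $\hbar$.** By (6), the chain rule and Lemma 2.1,
$$\Gamma(\mathbf t)=\exp\Big(\ell_0(\mathbf t)+\sum_{j=1}^r\ell_j(\mathbf t)\,u_j\Big)\quad\text{in }(\mathcal H_{\mathbb Q}/\hbar)[[\mathbf t]].\tag{7}$$
Here
$$\ell_0=\sum_{i,\chi}\langle\chi,\omega\rangle\,\frac{\partial L_i(t_i)}{\partial\chi},$$
with $\chi$ running through a basis of $X^W$. This is a scalar series without constant term, and it vanishes if $\omega=0$.

It follows that, modulo $\hbar$, the class $\gamma_{\mathbf m}$ equals $\prod_i u_i^{m_i}/m_i!$ plus a polynomial over $S_{\mathbb Q}$ of degree less than $|\mathbf m|$ in the $u_i$. By induction, the $\gamma_{\mathbf m}$ with $|\mathbf m|<n$ span the polynomials of degree less than $n$ in the $u_i$. By uniqueness of expansions, the relations (3) therefore reduce modulo $\hbar$ to the form
$$\gamma_{i,a}\gamma_{i,b}=\binom{a+b}a\gamma_{i,a+b}+\sum_{|\mathbf m|<a+b}s_{\mathbf m}\gamma_{\mathbf m},\qquad s_{\mathbf m}\in S_k.\tag{8}$$

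**The relations suffice.** Let $\mathcal P$ be the graded $R_k$-algebra with the stated generators and relations. Give $\gamma_{i,m}$ the auxiliary weight $m$.

In $\mathcal P/\hbar$, consider a monomial having two factors with the same index $i$. Relation (8) rewrites it in terms of monomials of smaller weight, or of the same weight with fewer factors. This process terminates, so the $\gamma_{\mathbf m}$ span $\mathcal P/\hbar$. By graded Nakayama they span $\mathcal P$. They map to a basis of $\mathcal H_k$, so $\mathcal P\cong\mathcal H_k$. This proves part 1.

**The formal group law.** For $\omega=0$, equation (7) gives
$$\Gamma(\mathbf s)\Gamma(\mathbf t)=\Gamma(F(\mathbf s,\mathbf t))=\sum_{\mathbf m}F(\mathbf s,\mathbf t)^{\mathbf m}\gamma_{\mathbf m}$$
modulo $\hbar$. The component $F_j$ is the coefficient of the basis element $\gamma_{j,1}$ on the left. It therefore has coefficients in $S_k\cap S_{\mathbb Q}^W=S_k^W$.

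Specializing $\mathbf s$ and $\mathbf t$ to the $i$th coordinate axis recovers (3) modulo $\hbar$, again by uniqueness of expansions. So this identity gives a complete set of relations. ∎

## 6. Proof of Theorem C

### Symmetric functions

Identify $\Lambda$ with the ring of symmetric functions in $\xi_1,\xi_2,\dots$ by $c_j=(-1)^je_j(\xi)$. Write $\mathsf m_\kappa$ for the monomial symmetric function of a partition $\kappa$, and put $\|\kappa\|=\sum\kappa_i^2$. Let $K_n$ be the ideal spanned by the $\mathsf m_\kappa$ with $\kappa_1\ge n$.

**Lemma 6.1.** For $a,l\ge1$, let $\beta_{a,l}\in\Lambda$ be homogeneous and equal to $\mathsf m_{(a^l)}$ plus an integer combination of $\mathsf m_\kappa$ with $\|\kappa\|>la^2$. Put $\beta_{a,0}=1$. Then the products $\prod_a\beta_{a,l_a}$, indexed by partitions $(1^{l_1}2^{l_2}\cdots)$, form a $\mathbb Z$-basis of $\Lambda$. If the $\beta_{a,l}$ with $a\ge n$ and $l\geq1$ lie in $K_n$, they generate $K_n$.

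*Proof.* The sum of the squares of the exponents is superadditive under multiplication of monomials. Equality holds exactly when the monomials have no variable in common. So the product indexed by $\kappa$ equals $\mathsf m_\kappa$ plus terms of larger norm. This proves the first assertion.

The quotient of $\Lambda$ by the $\beta_{a,l}$ with $a\ge n$ and $l\geq1$ is spanned by the products indexed by partitions with all parts less than $n$. It surjects onto $\Lambda/K_n$, which is free with a basis indexed by the same partitions. The surjection is therefore an isomorphism. ∎

### Part 1

Write $\Theta_m(z)=\sum_{j\ge0}\theta_{m,j}\,z^{(n-1)m-j}$, so that $\theta_{m,j}$ has degree $j$.

*The coefficients are integral.* The divided derivatives $C^{[l]}=C^{(l)}/l!$ have coefficients in $\Lambda$. Taylor's formula gives
$$\frac1{m!\,\hbar^m}\sum_{a=0}^m(-1)^{m-a}\binom maC(z+a\hbar)=\sum_{l\ge m}\left\{{l\atop m}\right\}\hbar^{l-m}C^{[l]}(z),\tag{9}$$
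where the braces are Stirling numbers of the second kind. Hence $\theta_{m,j}\in R\otimes\Lambda$. Let $I$ be the ideal generated by the $\theta_{m,j}$ with $m\geq1$ and $j>(n-1)m$.

*The relations hold.* Put $(z)_{-l}=1/((z-\hbar)\cdots(z-l\hbar))$ for $l>0$. The lattice at $\varpi^\lambda$ is $\bigoplus_i\varpi^{\lambda_i}\mathbb C[[\varpi]]$, so
$$C(z)|_\lambda=\prod_i(z+y_i)_{\lambda_i}.\tag{10}$$
Thus $C(z+\hbar)/C(z)$ restricts to $Y_\lambda(z)/Y(z)$, where $Y_\lambda(z)=\prod_i(z+y_i+\lambda_i\hbar)$. For $0\le a\le m$, it follows that
$$\prod_{b=0}^{m-1}Y(z+b\hbar)\cdot\frac{C(z+a\hbar)}{C(z)}\bigg|_\lambda=\prod_{b=0}^{a-1}Y_\lambda(z+b\hbar)\prod_{b=a}^{m-1}Y(z+b\hbar).$$
This is a polynomial in $z$. By Lemma 2.1, $I\subset\ker\phi$.

*The relations suffice.* Use a bar for reduction modulo $y_1,\dots,y_n,\hbar$, and put $\Theta_0=1$. Let $b_{l,j}$ be the sum of the $\mathsf m_\kappa$ over partitions of $j$ with exactly $l$ parts. Since $C(z)=z^{-\delta}\prod_i(1-\xi_i/z)$, equation (9) gives
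$$\begin{aligned}\sum_{m,j}\bar\theta_{m,j}w^mz^{-j}&=\frac{C(z+wz)}{C(z)}\\&=(1+w)^{-\delta}\prod_i\Big(1+\frac w{1+w}\cdot\frac{\xi_i/z}{1-\xi_i/z}\Big)\\&=\sum_{l,j}w^l(1+w)^{-\delta-l}\,b_{l,j}\,z^{-j}.\end{aligned}$$
For $j>0$, the element $\bar\theta_{m,j}$ is therefore $b_{m,j}$ plus an integer combination of the $b_{l,j}$ with $1\le l<m$. Hence
$$\bar I=\big(b_{l,j}: l\ge1,\ j>(n-1)l\big).$$

These generators lie in $K_n$, because a partition of $j>(n-1)l$ into $l$ parts has a part of size at least $n$. Among partitions of $al$ with $l$ parts, $(a^l)$ is the unique one of smallest norm. Lemma 6.1, with $\beta_{a,l}=b_{l,al}$, now gives $\bar I=K_n$.

By Bott's theorem [B2, Proposition 8.1], the Chern classes $c_j$ generate the non-equivariant cohomology of the neutral component; see also [A, §4]. The same holds for the other components, which are identified with it by the shift. By Nakayama, $\phi$ is onto.

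Also by Nakayama, the $\mathsf m_\kappa$ with $\kappa_1<n$ span $(R\otimes\Lambda)/I$ over $R$. Their degrees have generating function $\prod_{a<n}(1-q^a)^{-1}$, which is the series in (F1). In each degree, $(R\otimes\Lambda)/I$ therefore has a generating set whose size equals the rank of $\mathcal H$. Its surjection onto $\mathcal H$ is an isomorphism.

### Part 2

Let $\Lambda_+$ be the ideal of elements of positive degree. Since $\mathcal H$ is $R$-free, $I\otimes_R\mathbb Z=K_n$. By Nakayama, homogeneous elements generate $I$ if and only if their images span
$$V=K_n/\Lambda_+K_n.$$
The same reasoning applies with $\hbar=0$. We have $V_j=0$ for $j<n$. It suffices to show that, for $j\ge n$, taking the coefficient of $c_j$ gives an isomorphism $V_j\to g_j\mathbb Z$.

By Lemma 6.1, $K_n$ is generated by the elements $\mathsf m_{(a^l)}=e_l(\xi^a)$ with $a\ge n$ and $l\geq1$. So $V_j$ is spanned by the classes $v_a$ of $e_{j/a}(\xi^a)$, for $a\mid j$ and $a\ge n$.

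Newton's identities, in the torsion-free group $\Lambda_+/\Lambda_+^2$, give
$$e_l(\xi^b)\equiv\pm b\,e_{lb}(\xi)\pmod{\Lambda_+^2}.\tag{11}$$
So the coefficient of $c_j$ in $v_a$ is $\pm a$, and the image of $V_j$ is $g_j\mathbb Z$.

For $a\ge n$, the substitution $\xi_i\mapsto\xi_i^a$ sends $\Lambda_+^2$ into $\Lambda_+K_n$. Applying it to (11) gives
$$v_{ab}=\pm b\,v_a\qquad\text{whenever }ab\mid j.$$

Localize at a prime $p$. By this relation, each $v_a$ is a unit multiple of some $v_{j/p^i}$ with $j/p^i\ge n$. All of those are multiples of the one with the largest $i$. Hence $V_j\otimes\mathbb Z_{(p)}$ is cyclic, and its surjection onto $g_j\mathbb Z_{(p)}$ is an isomorphism. This holds for every $p$, which proves part 2.

### Part 3

The standard representation gives an equivariant map from $\mathrm{Gr}$ to the neutral component for $GL_n$. Use the systems in the table of §4. By (F2), the series $\Gamma_i$ for $G$ is the pullback of the series attached to $e_{2i}$ for $GL_n$. By part 1, its coefficients lie in the image of $\phi$. Theorem A then shows that $\phi_k$ is onto.

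The relations of part 1 hold by pullback. For every integer $l$,
$$(z)_l\,(\hbar-z)_{-l}=(-1)^l.$$
The weights of the standard representation are symmetric under $\mu\mapsto-\mu$. So (10) gives $C(z)C(\hbar-z)=1$ at every fixed point, and hence in $\mathcal H[[z^{-1}]]$.

Modulo the elements of positive degree in $R$, the proposed relations generate $K_n$ together with the coefficients of $\prod_i(1-\xi_i^2z^{-2})-1$. This ideal contains every symmetric function in the $\xi_i^2$ without constant term. So it contains $\mathsf m_{(a^l)}$ whenever $a\ge n$ or $a$ is even.

By Lemma 6.1, the quotient is spanned by elements indexed by partitions with parts in $\{1,3,\dots,2r-1\}$. These parts are the numbers $d_i-1$. The rank comparison used in part 1 completes the proof. ∎

## 7. Proof of Corollary D

Put $\mathcal M=H^*_{G\times\mathbb C^*}(\mathrm{Gr}^\omega;k)$. By (F3) and the Leray–Hirsch theorem,
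$$\mathcal H_k=S_k\otimes_{S_k^W}\mathcal M.$$
The $S_k^W$-module $S_k$ has a basis containing $1$, so $\mathcal M$ is a direct summand of the torsion-free group $\mathcal H_k$. Since $\mathcal M_{\mathbb Q}=\mathcal H_{\mathbb Q}^W$, we get $\mathcal M=\mathcal H_k^W$.

The generators $\gamma_{i,m}$ and $c_j$ are $W$-invariant by construction, and all the relations have coefficients in $S_k^W[\hbar]$. So the algebra they present over $S_k^W[\hbar]$ maps to $\mathcal M$. By Theorem B or C, this map becomes an isomorphism after the faithfully flat extension $S_k^W\subset S_k$. It is therefore an isomorphism.

Finally, $\mathrm{Fl}^\omega\to\mathrm{Gr}^\omega$ is the $G/B$-bundle associated with the tautological principal bundle. The formula for its cohomology follows from (F3) and Leray–Hirsch. ∎

## References

[A] D. Anderson, *Integral equivariant cohomology of affine Grassmannians*, arXiv:2305.19895; journal version in Canad. Math. Bull. (2024).

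[BF] R. Bezrukavnikov and M. Finkelberg, *Equivariant Satake category and Kostant–Whittaker reduction*, Mosc. Math. J. 8 (2008).

[Bo] A. Borel, *Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes*, Tôhoku Math. J. 13 (1961).

[B1] R. Bott, *An application of the Morse theory to the topology of Lie groups*, Bull. Soc. Math. France 84 (1956).

[B2] R. Bott, *The space of loops on a Lie group*, Michigan Math. J. 5 (1958).

[BIS] K. Brahma, T. Ikeda and M. Shimozono, *Equivariant K-homology of affine Grassmannians of orthogonal groups*, arXiv:2611.34174.

[D] M. Demazure, *Invariants symétriques entiers des groupes de Weyl et torsion*, Invent. Math. 21 (1973).

[HHH] M. Harada, A. Henriques and T. Holm, *Computation of generalized equivariant cohomologies of Kac–Moody flag varieties*, Adv. Math. 197 (2005).

[KK] B. Kostant and S. Kumar, *The nil Hecke ring and cohomology of G/P for a Kac–Moody group G*, Adv. Math. 62 (1986).

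[Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.

[La] H. Larson, *The intersection theory of the moduli stack of vector bundles on $\mathbb P^1$*, Canad. Math. Bull. 66 (2023).

[LaS] Y. Laszlo and C. Sorger, *The line bundles on the moduli of parabolic G-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. 30 (1997).

[LS] T. Lam and M. Shimozono, *k-double Schur functions and equivariant (co)homology of the affine Grassmannian*, Math. Ann. 356 (2013).

[LSS] T. Lam, A. Schilling and M. Shimozono, *Schubert polynomials for the affine Grassmannian of the symplectic group*, Math. Z. 264 (2010).

[Lö] J. Löwit, *Equivariant K-theory ring of the affine Grassmannian as deformation to normal cone*, arXiv:2609.12889.

[PSZ] M. Pétréolle, A. Sokal and B.-X. Zhu, *Lattice paths and branched continued fractions*, arXiv:1807.03271.

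[YZ] Z. Yun and X. Zhu, *Integral homology of loop groups via Langlands dual groups*, Represent. Theory 15 (2011).
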